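\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\AAA{\mathbf{A}}
\newcommand\OO{\mathcal{O}}
\newcommand\XX{\mathcal{X}}
\newcommand\N{\mathfrak{N}}
\newcommand\df{\mathfrak{d}}
\newcommand\mf{\mathfrak{m}}
\newcommand\nf{\mathfrak{n}}
\newcommand\pf{\mathfrak{p}}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}

\title[The natural boundary for a quartic del Pezzo surface]{The natural boundary and the error term in Manin's conjecture for a quartic del Pezzo surface over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

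\begin{abstract}
We determine the maximal domain of meromorphy of the height zeta function of the split quartic del Pezzo surface of type $\mathbf A_3+\mathbf A_1$. Over every number field $K$, and unconditionally, it is the half-plane $\Re s>3/4$. The error term in Manin's conjecture admits an explicit power saving and is $\Omega(B^{13/16})$. Under the Riemann hypothesis for $\zeta_K$, the smoothed counting function has a secondary term of order $B^{9/11}$ and a remainder with the exact exponent $13/16$. For the sharp counting function, the same exponent is then attained in mean square if and only if $K=\QQ$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $K$ of degree $d$. The quadrics
\[
x_0x_3-x_2x_4=x_0x_1+x_1x_3+x_2^2=0
\]
cut out a split del Pezzo surface $S\subseteq\PP^4_K$ with singularities $\mathbf A_3+\mathbf A_1$. Removing its three lines leaves an open subset $U$. We order $U(K)$ by the Weil height $H(\mathbf x)=\prod_v\max_i|x_i|_v$ relative to $K$, and we write $N_{U,H}(B)$ for the number of its points of height at most $B$. Frei and Pieropan \cite[Theorem 1.1]{FP} established Manin's conjecture \cite{FMT} for $S$ in the form
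\begin{equation}\label{eq:FP}
N_{U,H}(B)=c_{S,H}B(\log B)^5+O\big(B(\log B)^{5-1/d+\epsilon}\big),
\end{equation}
where $c_{S,H}>0$ is Peyre's constant.

How far \eqref{eq:FP} can be refined is governed by the height zeta function
\[
Z(s):=\sum_{\mathbf x\in U(K)}H(\mathbf x)^{-s}\qquad(\Re s>1).
\]
Our main result continues this function as far as it can be continued. Let $\Theta_K\in[1/2,1]$ be the supremum of the real parts of the zeros of $\zeta_K$.

\begin{theorem}\label{thm:zeta}
For every number field $K$, the function $Z$ extends meromorphically to $\Re s>3/4$ and has the following properties.
\begin{enumerate}
\item[(i)] It has a pole of order $6$ at $s=1$. Its only other possible pole in $\Re s>(6+\Theta_K)/8$ is a simple one at $s=9/11$, which does occur if $\Theta_K=1/2$.
\item[(ii)] It has infinitely many poles with $\Re s\ge13/16$.
\item[(iii)] Every point of the line $\Re s=3/4$ is a limit of poles. In particular, this line is a natural boundary.
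\end{enumerate}
\end{theorem}

The proof comes with bounds on vertical lines. These give the following sharpening of \eqref{eq:FP}, together with a limit to any further one.

\begin{theorem}\label{thm:sharp}
Let $\delta:=1/8$ if $K=\QQ$, and $\delta:=3/(14d+12)$ otherwise. There is a polynomial $P$ of degree $5$ with leading coefficient $c_{S,H}$ such that $E(B):=N_{U,H}(B)-BP(\log B)$ satisfies, for all $\epsilon>0$,
\[
E(B)=O(B^{1-\delta+\epsilon})\qquad\text{and}\qquad E(B)=\Omega(B^{13/16}).
\]
For $K=\QQ$, one may replace $1-\delta$ by $\max\{6/7,(6+\Theta_\QQ)/8\}$.
\end{theorem}

After smoothing, the degree of $K$ disappears from the exponents. Put $c':=\Res_{s=9/11}Z(s)$.

\begin{theorem}\label{thm:smooth}
There is a polynomial $P^*$ of degree $5$ with leading coefficient $c_{S,H}$ such that
\[
\sum_{\mathbf x\in U(K)}e^{-H(\mathbf x)/B}=BP^*(\log B)+\Gamma(9/11)c'B^{9/11}+E^*(B),
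\]
where $E^*(B)=O(B^{(6+\Theta_K)/8+\epsilon})$ and $E^*(B)=\Omega(B^{13/16})$.
\end{theorem}

Thus $E^*(B)\ll B^{7/8+\epsilon}$ for all $K$. If $\Theta_K=1/2$, then $c'\ne0$ and the exponent $13/16$ is exact. One might expect the same exponent without smoothing. In mean square, this is true over $\QQ$ and false over every other number field.

\begin{theorem}\label{thm:meansquare}
Assume that $\Theta_K=1/2$, and let $\vartheta_K$ be the infimum of all $\vartheta$ with
\[
\frac1X\int_X^{2X}\Big|E(B)-\frac{11}9c'B^{9/11}\Big|^2\dd B\ll X^{2\vartheta}\qquad(X\ge1).
\]
Then $\vartheta_\QQ=13/16$, whereas $\vartheta_K\ge43/52$ for $K\ne\QQ$.
\end{theorem}

We do not determine the pointwise order of $E(B)$, and we do not claim that $\delta$ is optimal. Recent preprints announce that $\Theta_\QQ\le7/8$ \cite{OAI}, and even that $\Theta_K=1/2$ for all $K$ \cite{RH,ERH}. We have not checked them and do not use them. If the last claim is correct, the hypothesis $\Theta_K=1/2$ can be deleted everywhere.

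Before \cite{FP}, Manin's conjecture for $S$ was known over $\QQ$ \cite{Der} and over imaginary quadratic fields \cite{DF}. The nonsplit forms of $S$ were treated in \cite{DP}. All these papers use torsors and save a power of $\log B$. The surface $S$ compactifies the $ax+b$ group \cite{DL}. Such compactifications were studied over $\QQ$ by Tanimoto and Tschinkel \cite{TT} and by Wang \cite{Wang}, and the main term for solvable groups over number fields is the subject of the recent preprint \cite{TTT}. None of these works continues $Z(s)$ past $\Re s=1$.

Over $\QQ$, the height zeta functions of some other singular del Pezzo surfaces have been continued to explicit half-planes; see, for example, \cite{BB,BBD,Lou}. The closest precedent for Theorem \ref{thm:zeta} is the work of de la Bret\`eche and Swinnerton-Dyer \cite{BSD} on the toric cubic surface $x_0^3=x_1x_2x_3$ over $\QQ$, part of which assumes the Riemann hypothesis. The boundary $3/4$ and the exponents $9/11$ and $13/16$ already appear there.

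\subsection{Additive frequencies}
As in \cite{TT,Wang}, we expand $Z$ in the characters of the additive group acting on $S$. The nonzero frequencies lead to sums over one variable $t$. In Section \ref{sec:nonzero}, we bound these sums trivially, and also by a second Poisson summation in the manner of \cite{CLT}. Interpolation between the two bounds reaches exactly $\Re s>3/4$. The Weil height is not smooth at the archimedean places, and the oscillatory integrals that this produces are estimated in Section \ref{sec:oscillatory}.

\subsection{The zero frequency and its poles}
Following \cite{BT,TT}, we write the zero frequency as an integral of a product of seven Hecke $L$-functions. To make it converge for $\Re s>3/4$, we prove a fourth moment estimate in Section \ref{sec:moment}. A contour shift in Section \ref{sec:zero} produces three residues, one of which is responsible for the natural boundary. We factor its Euler product by the method of Estermann \cite{Est} and Dahlquist \cite{Dah}.

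Since $Z$ is a sum of several terms, accumulating zeros of one term are of no use, and we have to find poles. In Section \ref{sec:poles}, we exclude their cancellation without any hypothesis on $\zeta_K$, by counting ordinates of zeros and by the six exponentials theorem. The asymptotic formulas are derived in Section \ref{sec:counting}.

\subsection{Notation and standard facts}
We write $\sigma:=\Re s$ and $\tau:=2+|\Im s|$. The field $K$ has $r_1$ real places, $r_2$ complex places and different $\df$. For $v\mid\infty$, let $d_v:=[K_v:\RR]$ and $q_v:=2^{d_v}$. Then $|\cdot|_v=|\cdot|^{d_v}$, where $|\cdot|$ is the Euclidean norm. For $v\nmid\infty$, let $\pf_v$ be the corresponding prime ideal and $q_v:=\N\pf_v$ its norm.

We use Lebesgue measure on $K_v$ for $v\mid\infty$, and we give $\OO_v$ volume $1$ for $v\nmid\infty$. Let $\psi=\prod_v\psi_v$ be the standard character of $\AAA_K/K$, and let $c_K^{-1}$ be the volume of this quotient. Implied constants may depend on $K$, on $\epsilon$ and on fixed abscissae, and $\epsilon$ may change from line to line.

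By \cite[Lemma 7.1]{FP}, the number of points in a coset of a fractional ideal $\mathfrak a$ that satisfy $|x-y_v|_v\le c_v$ for all $v\mid\infty$ is
\begin{equation}\label{eq:box}
\ll1+\N\mathfrak a^{-1}\prod_{v\mid\infty}c_v .
\end{equation}
If all $y_v=0$ and we count nonzero points of $\mathfrak a$, then taking norms shows that the term $1$ can be omitted.

For Hecke $L$-functions we refer to \cite[Chapter 5]{IK}. The function $\zeta_K$ has $\asymp T\log T$ nontrivial zeros up to height $T$. Heath-Brown \cite{HB} proved that
\begin{equation}\label{eq:weyl}
\zeta_K(s)\ll\tau^{d/6+\epsilon}\qquad(\sigma=1/2).
\end{equation}
Littlewood's argument \cite[\S14.2]{Tit} shows that
\begin{equation}\label{eq:lindelof}
|\zeta_K(s)|=\tau^{o(1)}\qquad(\sigma\ge\Theta_K+\epsilon,\ \tau\to\infty).
\end{equation}

\section{Parameterization of rational points}

The set $U$ is the locus $x_2\ne0$ in $S$; see \cite[\S13]{FP}. With $t:=y-x$, the map $(x,y)\mapsto(-x:-1/t:1:y:-xy)$ identifies $\{(x,y)\in K^2: t\ne0\}$ with $U(K)$. The height becomes $\prod_vH_v(x,y)$, where
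\[
H_v(x,y):=\max\{1,|x|_v,|y|_v,|xy|_v,|t|_v^{-1}\}.
\]
For integers $j\ge0$ and $k$, put
\[
h(j,k):=\max\{2j,\,j+k,\,-k\}.
\]
If $v\nmid\infty$, $|t|_v=q_v^k$ and $\max\{1,\min\{|x|_v,|y|_v\}\}=q_v^j$, then $H_v=q_v^{h(j,k)}$. For $t\ne0$ and $\sigma>1/2$, we define
\[
F_v(t,\alpha;s):=\int_{K_v}H_v(x,x+t)^{-s}\psi_v(\alpha x)\dd x .
\]

\begin{lemma}\label{lem:finite}
Let $v\nmid\infty$, $q:=q_v$, $\alpha\in K^\times$, $n:=v(\alpha\df)$ and $|t|_v=q^k$. If $n<0$, then $F_v(t,\alpha;s)=0$. Otherwise,
\[
|t|_v^{-s}F_v(t,\alpha;s)=\phi_v(t;2s)+a_{v,k}(s)+a'_{v,k}(s)\psi_v(-\alpha t).
\]
Here $\phi_v(t;u):=1$ if $k\le0$, and $\phi_v(t;u):=|t|_v^{-u}(1+\psi_v(-\alpha t))$ if $k>0$. The functions $a_{v,k},a'_{v,k}$ are entire, depend only on $q,k,n$, and satisfy
\[
|a_{v,k}(s)|+|a'_{v,k}(s)|\le4\sum_{j=1}^{n+1}q^{\min\{j,n\}-\sigma(h(j,k)+k)}.
\]
\end{lemma}

\begin{proof}
For $j\ge0$, the set $\mathcal B_j:=\{x:\min\{|x|_v,|x+t|_v\}\le q^j\}$ is one ball of volume $q^j$ if $k\le j$, and a disjoint union of two such balls if $k>j$. Hence
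\[
\int_{\mathcal B_j}\psi_v(\alpha x)\dd x=q^j\mathbf 1_{j\le n}\big(1+\mathbf 1_{k>j}\psi_v(-\alpha t)\big).
\]
The set $\mathcal B_0$ contributes $\phi_v(t;2s)$, and the sets $\mathcal B_j\smallsetminus\mathcal B_{j-1}$ contribute the other terms.
\end{proof}

\section{Oscillatory integrals}\label{sec:oscillatory}

In this section, $v\mid\infty$ and $q:=q_v$. Write $\langle x\rangle:=(1+|x|^2)^{1/2}$. Choose smooth functions $\varphi,\varphi_0:(0,\infty)\to[0,1]$ such that $\varphi$ is supported in $[1/2,2]$ with $\sum_{k\in\ZZ}\varphi(2^{-k}u)=1$, and $\varphi_0$ vanishes on $[2,\infty)$ with $\varphi_0(u)+\varphi_0(1/u)=1$. For $j\ge0$ and $k\in\ZZ$, let
\[
\varphi_{j,k}(x,y):=\varphi(2^{-j}\langle x\rangle)\,\varphi(2^{-k}|y-x|)\,\varphi_0(\langle x\rangle/\langle y\rangle).
\]
The functions $\varphi_{j,k}(x,y)$ and $\varphi_{j,k}(y,x)$ together form a partition of unity. On the support of $\varphi_{j,k}$, we have $\langle x\rangle\asymp2^j$, $|t|\asymp2^k$, $\langle y\rangle\asymp2^j+2^k$ and $H_v\asymp q^{h(j,k)}$. With $x=2^jx'$ and $t=2^kt'$, put
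\[
w_{j,k}(t',\xi;s):=\int_{K_v}\varphi_{j,k}(x,x+t)\Big(\frac{H_v(x,x+t)}{q^{h(j,k)}}\Big)^{-s}\psi_v(\xi x')\dd x'.
\]
As $H_v$ is symmetric,
\begin{equation}\label{eq:cells}
F_v(t,\alpha;s)=\sum_{j,k}q^{j-sh(j,k)}\big(w_{j,k}(2^{-k}t,2^j\alpha;s)+\psi_v(-\alpha t)w_{j,k}(-2^{-k}t,2^j\alpha;s)\big).
\end{equation}

\begin{lemma}\label{lem:osc}
Let $0\le\sigma\le3$, $\ell:=2^{\max\{k-j,0\}}$ and
\[
m_v(\xi):=(1+|\xi|)^{-1/2}(1+|\xi|/\tau)^{-1-d_v/2}.
\]
The following bounds hold uniformly in $j,k,\xi,s$.
\begin{enumerate}
\item[(i)] The function $t'\mapsto w_{j,k}(t',\xi;s)$ is $\ll\ell^{d_v/2}m_v(\xi)$, and its Lipschitz constant is $\ll\ell^{d_v/2}m_v(\xi)(\tau+|\xi|)$.
\item[(ii)] The points with $H_v>\max\{1,|t|_v^{-1}\}$ contribute $\ll(\ell/\tau)^{d_v/2}\log\tau$ to $w_{j,k}(t',0;s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$ with $1/2\le|t'|\le2$. The integrand is supported in the bounded set $\mathcal C$ of all $x'$ with $1/2\le2^{-j}\langle x\rangle\le2$ and $\langle x\rangle\le2\langle y\rangle$. We divide $\mathcal C$ into four semialgebraic pieces, according to whether $H_v$ equals $\max\{1,|t|_v^{-1}\}$, $|x|_v$, $|y|_v$ or $|xy|_v$. On each piece $\mathcal D$, every derivative of $\varphi_{j,k}$ and of $\log H_v$ in $(x',t')$ is $O(1)$.

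Write $e^{i\Phi(x')}:=H_v^{-i\Im s}\psi_v(\xi x')$. We claim that
\begin{equation}\label{eq:basic}
J:=\int_{\mathcal D}g\,e^{i\Phi}\dd x'\ll\ell^{1/2}(1+|\xi|)^{-1/2}(1+|\xi|/\tau)^{-d_v/2}
\end{equation}
whenever $g$ vanishes on $\partial\mathcal C$, and $g$ and its derivatives are $O(1)$ on $\mathcal D$. This implies (i). Indeed, $\varphi_{j,k}H_v^{-s}$ is Lipschitz continuous, so we may differentiate once in $t'$ under the integral, or integrate by parts once in $x'$ without boundary terms. This gives $\tau$, respectively $\tau/|\xi|$, times integrals of the form $J$.

We use the first derivative test in the following form.
\begin{itemize}
\item[$(*)$] A semialgebraic subset of $\mathcal D$ of bounded complexity and of diameter at most $\Delta$, on which $|\nabla\Phi|\ge\lambda$, contributes $\ll\Delta^{d_v-1}/\lambda$ to $J$.
\end{itemize}
To see this, split the subset according to the largest partial derivative of $\Phi$, which is a rational function. Each line in the corresponding direction meets the set in $O(1)$ intervals on which this derivative is monotonic. Now integrate by parts on each interval.

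\emph{Small frequencies.} Let $|\xi|\le C\tau$ for a large constant $C$. We may assume that $|\Im s|\ge1$. On the first piece, $\Phi$ is linear and $(*)$ gives $J\ll(1+|\xi|)^{-1}$. On the other pieces, we have $|\nabla\Phi|\asymp\tau|f(x')-c|$ for a constant $c$ with $|c|\asymp|\xi|/\tau$. Here $f$ is $1/x'$, $1/y'$ or $1/x'+1/y'$, respectively, and $y':=2^{-j}y$.

If $f=1/y'$, then $|y'|\asymp\ell$. Unless $|\xi|\asymp\tau/\ell$, we have $|\nabla\Phi|\gg|\xi|+\tau/\ell$, which gives both \eqref{eq:basic} and (ii) for this piece. If $|\xi|\asymp\tau/\ell$, the set where $|\nabla\Phi|\le\tau^{1/2}/\ell$ has diameter $\ll\ell\tau^{-1/2}$. Hence $J\ll\ell\tau^{-1/2}\ll(\ell/|\xi|)^{1/2}$.

In the two remaining cases, $|x'|\asymp1$, and $|y'|\gg1$ if $y'$ occurs. As $1+z^2$ and $1+z^3$ have no common root, we have $|f'|+|f''|\gg1$. Moreover, $f'''\ll1$ near $\mathcal D$, and $|f'|\gg1$ if $v$ is real. Thus the set where $|f-c|\le\eta$ has measure $\ll\eta$. Taking $\eta=\tau^{-1/2}$ gives $J\ll\tau^{-1/2}$. This proves \eqref{eq:basic}, and also (ii) for real $v$. For complex $v$ and $\xi=0$, the set where $|f|\le\eta$ has diameter $\ll\eta$, because either $|f|\gg1$ or $|f|\asymp|x'+y'|$. By $(*)$, each dyadic range of $|f|$ above $1/\tau$ contributes $\ll1/\tau$, and (ii) follows.

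\emph{Large frequencies.} If $|\xi|>C\tau$, then $(*)$ gives $J\ll|\xi|^{-1}$, which suffices for real $v$. For complex $v$, we need $J\ll\tau|\xi|^{-3/2}$. We integrate $\psi_v(\xi x')$ by the divergence theorem. The interior term is $\ll\tau|\xi|^{-2}$ by $(*)$. The boundary term involves $O(1)$ arcs of the curves $|x|=1$ and $|y|=1$, and, if $|t|\le1$, of the curves
\[
|x|=|t|^{-1},\qquad|y|=|t|^{-1},\qquad|xy|=|t|^{-1}.
\]
Each of these curves that meets $\mathcal C$ has length and curvature $\asymp1$ in the coordinate $x'$. This is clear for the circles. The last curve is $x=-t/2+|t|^{-1/2}u(\theta)$ with $u(\theta)=(b+e^{i\theta})^{1/2}$ and $|b|=|t|^3/4\le1/4$. Here $|u'|\asymp1$ and
\[
\frac{\dd}{\dd\theta}\arg u'(\theta)=1-\frac12\Re\frac{e^{i\theta}}{b+e^{i\theta}}\ge\frac13.
\]
The amplitude has total variation $\ll\tau$ on each arc. By van der Corput's lemma, the boundary term is $\ll|\xi|^{-1}\cdot\tau|\xi|^{-1/2}$.
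\end{proof}

\section{The nonzero frequencies}\label{sec:nonzero}

Let $2<\sigma<3$ and $t\in K^\times$. The continuous function $x\mapsto\prod_vH_v(x,x+t)^{-s}$ on $\AAA_K$ is $\ll_t\prod_v\max\{1,|x|_v\}^{-2\sigma}$, so its periodization converges uniformly. Its Fourier coefficients are summable by Lemmas \ref{lem:finite} and \ref{lem:osc}. Poisson summation gives $Z=Z_0+Z_1$, where
\[
Z_0(s):=c_K\sum_{t\in K^\times}\prod_vF_v(t,0;s),\qquad
Z_1(s):=c_K\sum_{0\ne\alpha\in\df^{-1}}\ \sum_{t\in K^\times}\prod_vF_v(t,\alpha;s).
\]
The absolute convergence of the double sum is part of the proof of Proposition \ref{prop:Z1}.

Fix $\sigma_0\in(3/4,1)$ and $0\ne\alpha\in\df^{-1}$. Let $\Sigma$ be a finite set of places containing the archimedean ones. For $v\in\Sigma$, let $k_v\in\ZZ$, $\eta_v\in\{0,-\alpha\}$ and
\[
W_v(t):=\psi_v(\eta_vt)\cdot\begin{cases}\mathbf 1_{|t|_v=q_v^{k_v}}&\text{if }v\nmid\infty,\\ w_v(2^{-k_v}t)&\text{if }v\mid\infty.\end{cases}
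\]
Here $w_v$ is supported in $1/2\le|t|\le2$, is bounded by $1$, and has Lipschitz constant at most $L_v$, with $L_v\ge1$. We set
\[
T:=\prod_{v\in\Sigma}q_v^{k_v},\qquad L:=\prod_{v\mid\infty}L_v^{d_v},\qquad Q:=L\prod_{v\in\Sigma}q_v^{|k_v|+1}\prod_{v\mid\infty}(1+|\alpha|_v).
\]

\begin{lemma}\label{lem:interpolation}
For $\Re u>2$, the series
\[
D(u):=\sum_{t\in K^\times}\prod_{v\in\Sigma}W_v(t)\prod_{v\notin\Sigma}\phi_v(t;u)
\]
equals $D_1(u)+\zeta_K(u-1)D_2(u)$, where $D_1,D_2$ are holomorphic in $\Re u>3/2$ and linear in each $w_v$. For $\Re u\ge2\sigma_0$,
\[
D_1(u)\ll Q^\epsilon L^{1-\sigma_0}(T^{2\sigma_0-1}+T),\qquad D_2(u)\ll Q^\epsilon T.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:box}, there are $\ll T\N\nf$ contributing $t$ whose denominator outside $\Sigma$ is $\nf$. Each has weight $\ll\N\nf^{-\Re u+\epsilon/2}$. Therefore, even with absolute values inside the sum,
\begin{equation}\label{eq:trivial}
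D(u)\ll T\qquad(\Re u\ge2+\epsilon).
\end{equation}

We first treat smooth functions $w_v$, supported in $1/4\le|t|\le3$, whose derivatives of each order $m$ are $\ll_mL_v^m$. For $\Re u>2$, the summand is an absolutely convergent combination of Schwartz--Bruhat functions, and Poisson summation yields
\begin{equation}\label{eq:dual}
D(u)=c_K\sum_{\beta\in K}\prod_{v\in\Sigma}\widehat W_v(\beta)\prod_{v\notin\Sigma}\widehat\phi_v(\beta;u).
\end{equation}
Let $v\notin\Sigma$ and $q:=q_v$. We have $\phi_v=\max\{1,|t|_v\}^{-u}(1+\psi_v(-\alpha t))-\mathbf 1_{\OO_v}$. Hence $\widehat\phi_v(\beta;u)$ vanishes unless $v(\beta\df)\ge0$, and in that case
\[
\widehat\phi_v(\beta;u)=g_v(\beta)+g_v(\beta-\alpha)-1,\qquad g_v(\beta):=(1-q^{-u})\sum_{0\le i\le v(\beta\df)}q^{i(1-u)}.
\]

Now let $\Re u\ge1+\epsilon$. If $\beta\in\{0,\alpha\}$, then $(1-q^{1-u})\widehat\phi_v$ is $1+O(q^{-\Re u})$ for $v(\alpha\df)=0$, and $O(1)$ otherwise. Moreover, $\prod_{v\in\Sigma}\widehat W_v\ll T$. By the divisor bound, these two terms of \eqref{eq:dual} add up to $\zeta_K(u-1)D_2(u)$, with $D_2$ as claimed.

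Let $D_1(u)$ be the sum of the other terms. For these, $\widehat\phi_v=1-2q^{-u}$ if $v(\beta\df)=v((\beta-\alpha)\df)=0$, and $\widehat\phi_v=O(1)$ otherwise. Put $\nu_v:=2^{k_v}(\beta+\eta_v)$ for $v\mid\infty$. In a nonzero term, the denominators of $\beta\df$ and $(\beta-\alpha)\df$ divide $\prod_{v\in\Sigma,v\nmid\infty}\pf_v^{|k_v|+1}$. The divisor bound gives
\[
\prod_{v\notin\Sigma}\widehat\phi_v(\beta;u)\ll Q^\epsilon\prod_{v\mid\infty}(1+|\nu_v|)^\epsilon .
\]

At each finite $v\in\Sigma$, write the set $|t|_v=q_v^{k_v}$ as a difference of two balls. This gives $O(Q^\epsilon)$ terms. In each of them, $\beta$ is restricted to a coset of a fractional ideal, and the Fourier transform has modulus $T'\prod_{v\mid\infty}|\widehat w_v(\nu_v)|$ for some $T'\le T$. By \eqref{eq:box}, each unit cube contains $\ll1+1/T'$ of the points $(\nu_v)_v$.

Since $w_v$ is bounded and has bounded support, Sobolev's inequality and Plancherel's theorem show that the suprema of $|\widehat w_v|^2$ over the unit cubes of $K_v$ have sum $O(1)$. Also $\widehat w_v(\nu)\ll_A(1+|\nu|/L_v)^{-A}$ for all $A$. Cauchy's inequality now gives
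\[
D_1(u)\ll Q^\epsilon L^{1/2}(1+T)\qquad(\Re u\ge1+\epsilon),
\]
and $D_1$ is holomorphic there. By \eqref{eq:trivial}, we have $D_1(u)\ll Q^\epsilon T$ for $\Re u\ge2+\epsilon$. For $\Re u\ge2\sigma_0$, the three lines theorem yields
\[
D_1(u)\ll Q^\epsilon\big(L^{1/2}(1+T)\big)^{2-2\sigma_0}T^{2\sigma_0-1},
\]
which is the required bound.

In general, we mollify $w_v$ at the scales $(2^{i+2}L_v)^{-1}$ and take differences. This writes $w_v=\sum_{i\ge0}2^{-i}w_{v,i}$, where $w_{v,i}$ is smooth as above with $2^iL_v$ in place of $L_v$. The resulting bounds are summable because $d_v(1-\sigma_0)<1$.
\end{proof}

\begin{prop}\label{prop:Z1}
The function $(s-1)Z_1(s)$ extends holomorphically to $3/4<\sigma<3$. For $\sigma_0\le\sigma<3$ and $|s-1|\ge1/10$, we have $Z_1(s)\ll\tau^{3r_1/4+2r_2}$.
\end{prop}

\begin{proof}
By the product formula, we may replace each $F_v$ by $|t|_v^{-s}F_v$. We insert Lemma \ref{lem:finite} and \eqref{eq:cells} and multiply out. The sum over $t$ becomes a combination of series $D(2s)$, indexed by $\Sigma$, by $(k_v,\eta_v)_{v\in\Sigma}$ and by $(j_v)_{v\mid\infty}$. Up to the normalizing factor from Lemma \ref{lem:osc}(i), the weights are $|t'|_v^{-s}w_{j_v,k_v}(\pm t',2^{j_v}\alpha;s)$, with $L_v=\tau+|2^{j_v}\alpha|$. They depend holomorphically on $s$ in the Lipschitz norm, so each $(s-1)D(2s)$ is holomorphic for $\sigma>3/4$.

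Let $s$ be as in the statement. The convexity bound gives $\zeta_K(2s-1)\ll L^{1-\sigma_0+\epsilon}$, so Lemma \ref{lem:interpolation} implies
\[
T^{-\sigma_0}D(2s)\ll Q^\epsilon L^{1-\sigma_0}\prod_{v\in\Sigma}q_v^{(1-\sigma_0)|k_v|}.
\]
As $h(j,k)+k\ge0$, we may replace $\sigma$ by $\sigma_0$ in the bounds for the coefficients. Let $\epsilon$ be small in terms of $\sigma_0-3/4$. Uniformly in $q\ge2$ and $j\ge0$, we have
\begin{equation}\label{eq:ksum}
\sum_{k\in\ZZ}q^{-\sigma_0h(j,k)+(1-\sigma_0+\epsilon)|k|+\max\{k-j,0\}/2}\ll q^{(2-4\sigma_0+2\epsilon)j}.
\end{equation}
Indeed, the terms increase geometrically with $|k|$ for $-2j\le k\le j$, and decrease geometrically outside this range.

Consequently, a finite place with $n=v(\alpha\df)$ contributes the factor
\[
1+O\Big(q_v^\epsilon\sum_{j=1}^{n+1}q_v^{\min\{j,n\}+(2-4\sigma_0+2\epsilon)j}\Big).
\]
This is $1+O(q_v^{-1-\epsilon})$ if $n=0$, and $O(1)$ otherwise. The product over all finite places is thus $\ll\N(\alpha\df)^\epsilon$.

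For $v\mid\infty$, let $\widetilde m_v(\xi):=m_v(\xi)(\tau+|\xi|)^{d_v(1-\sigma_0+2\epsilon)}$, which decreases with $|\xi|$. After adjusting $\epsilon$ and absorbing $\N(\alpha\df)^\epsilon$, we see from \eqref{eq:ksum} that $v$ contributes
\[
\ll\sum_{j\ge0}q_v^{(3-4\sigma_0+2\epsilon)j}\,\widetilde m_v(2^j\alpha)\ll\widetilde m_v(\alpha).
\]
Finally, since $1-\sigma_0+2\epsilon<1/4$,
\[
\sum_{\alpha\in\df^{-1}}\prod_{v\mid\infty}\widetilde m_v(\alpha)\ll\prod_{v\mid\infty}\int_{K_v}\widetilde m_v(\xi)\dd\xi\ll\prod_{v\mid\infty}\tau^{5d_v/4-1/2}=\tau^{3r_1/4+2r_2}.
\]
After multiplication by $s-1$, the convergence is locally uniform near $s=1$ as well. For $\sigma>2$, the same computation with \eqref{eq:trivial} justifies all rearrangements.
\end{proof}

\section{Local Mellin transforms}

We normalize $\mathrm d^\times t$ so that $\OO_v^\times$ has volume $1$ for $v\nmid\infty$, and so that its image under $\log|\cdot|_v$ is Lebesgue measure for $v\mid\infty$. Let
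\[
M_v(s,z):=\int_{K_v^\times}F_v(t,0;s)|t|_v^z\dd^\times t .
\]
We need the linear forms
\begin{gather*}
e_1=e_2:=s-z,\qquad e_3:=2s-1,\qquad e_4:=2s-1+z,\\
e_5:=2s-1+2z,\qquad e_6:=2s-1-z,\qquad e_7:=s+z,
\end{gather*}
and the tree on $\{1,\dots,7\}$ with edges $16$, $26$, $63$, $34$, $45$, $57$. This is the configuration of the negative curves in \cite[Figure 1]{FP}. For a set $J$ of vertices, let $c(J)$ be the number of connected components of the induced subgraph, and let
\[
\tilde c(J):=c(J)-|J\cap\{1,2,7\}|+|J\cap\{6\}|.
\]

\begin{lemma}\label{lem:euler}
If $\Re e_i>0$ for all $i$, then $M_v(s,z)$ converges absolutely as a double integral, for every $v$. For $v\nmid\infty$ and $X_i:=q_v^{-e_i}$, it equals $\Pi_v(s,z)\prod_i(1-X_i)^{-1}$, where
\begin{equation}\label{eq:Pi}
\Pi_v(s,z):=\sum_{J\subseteq\{1,\dots,7\}}(-1)^{|J|}\Big(1-c(J)+\frac{\tilde c(J)}{q_v}\Big)\prod_{i\in J}X_i .
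\end{equation}
\end{lemma}

\begin{proof}
Let $q:=q_v$. The vectors $(j,k)=(0,1),(1,1),(1,0),(1,-1),(1,-2),(0,-1)$ divide the half-plane $j\ge0$ into five unimodular cones, on each of which $h$ is linear. At these vectors, $q^{j-sh(j,k)+kz}$ equals $X_1,X_6,X_3,X_4,X_5,X_7$, respectively. This gives the convergence, by \eqref{eq:cells} if $v\mid\infty$.

Let $v\nmid\infty$. By the proof of Lemma \ref{lem:finite}, the set of $x$ with given $(j,k)$ has volume $q^j$ times the following factor. For $j=0$, it is $1$ if $k\le0$ and $2$ if $k>0$. For $j>0$, it is $1-1/q$, $1-2/q$ or $2(1-1/q)$, according to whether $k<j$, $k=j$ or $k>j$. With $X_i':=X_i/(1-X_i)$, summation gives
\[
M_v=\Big(1-\frac1q\Big)\Big(1+\sum_iX_i'+\sum_{\text{edges }il}X_i'X_l'\Big)+\frac1q\big(1+X_1'+X_2'+X_7'-X_6'\big).
\]
Now multiply by $\prod_i(1-X_i)$, and use that the subgraph on $J$ has $|J|-c(J)$ edges.
\end{proof}

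In particular, the nonconstant monomials in \eqref{eq:Pi} are of the form $\prod_{i\in J}X_i$ with $J$ disconnected, or $q_v^{-1}\prod_{i\in J}X_i$ with $J\ne\emptyset$.

\begin{lemma}\label{lem:archmellin}
Let $v\mid\infty$, and let $(\sigma,\Re z)$ lie in a compact set on which all $\Re e_i>0$. Then
\begin{equation}\label{eq:Mdecay}
M_v(s,z)\ll\sum_{-1\le j<j'\le2}\frac{\tau}{(1+|\Im(z-js)|)(1+|\Im(z-j's)|)}.
\end{equation}
If moreover $\Re e_1>1/2$ on this set, then
\begin{equation}\label{eq:Mtau}
M_v(s,z)\ll\frac1{1+|\Im z|}+\frac1{1+|\Im(z+s)|}+\tau^{-d_v/2}\log\tau .
\end{equation}
\end{lemma}

\begin{proof}
Substitute $x=tu$ and $|t|_v=e^\theta$, and write $p(u):=\max\{|u|_v,|u+1|_v\}$. Then $M_v=\int_{K_v}\int_\RR f_u(\theta)\dd\theta\dd u$, with
\[
f_u(\theta):=\max\{e^{-\theta},1,p(u)e^\theta,|u(u+1)|_ve^{2\theta}\}^{-s}e^{(1+z)\theta}.
\]
Let $u\ne0,-1$. The function $f_u$ is continuous and tends to $0$ at $\pm\infty$. On each of at most four intervals, it is a multiple of $e^{b_j\theta}$, where $b_j:=1+z-js$ and $-1\le j\le2$. As $\log|f_u|$ has a bounded Lipschitz constant, $\sup|f_u|\ll\int|f_u|$. The integral of $f_u$ is the sum, over the break points $\theta^*$, of
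\[
f_u(\theta^*)\Big(\frac1{b_j}-\frac1{b_{j'}}\Big)=f_u(\theta^*)\frac{(j-j')s}{b_jb_{j'}}.
\]
This proves \eqref{eq:Mdecay} if all $|b_j|\gg1$. The general case follows from the maximum principle on a small circle around $z$.

For \eqref{eq:Mtau}, the intervals with $j\in\{-1,0\}$ contribute $\ll\min\{1,|b_j|^{-1}\}$. On the other intervals, $H_v>\max\{1,|t|_v^{-1}\}$, and we use \eqref{eq:cells} and Lemma \ref{lem:osc}(ii). The factor $\ell^{d_v/2}$ replaces $X_1$ by $q_v^{1/2}X_1$ in the geometric series, which therefore still converges.
\end{proof}

The restriction $A_v(s):=M_v(s,2s-2)$, defined for $5/6<\sigma<2$, requires a closer look. By an \emph{exponential polynomial}, we mean a finite sum $\sum_ic_i\lambda_i^{-s}$ with $c_i\in\CC$ and $\lambda_i>0$.

\begin{lemma}\label{lem:A}
Let $v\mid\infty$.
\begin{enumerate}
\item[(i)] The function $A_v$ extends meromorphically to $0<\sigma<2$. Its only pole is a simple one at $5/6$, and $A_v(9/11)\ne0$.
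\item[(ii)] There are an integer $m\ge0$ and an exponential polynomial $\mathcal E_v\ne0$ such that
\[
A_v(s)=\tau^{-d_v/2}(\log\tau)^m\big(\mathcal E_v(s)+o(1)\big)\qquad(\Im s\to+\infty),
\]
locally uniformly in $\sigma\in(0,2)$.
\item[(iii)] In each closed substrip, $A_v$ has $O(T)$ zeros with $\tau\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $\varrho=e^{-\theta}$ in the previous proof, we obtain
\[
A_v(s)=s\int_0^\infty\mathcal V(\lambda)\lambda^{-s-1}\dd\lambda,
\]
where $\mathcal V(\lambda)$ is the volume of the set of $(\varrho,u)\in\RR_{>0}\times K_v$ with
\[
\max\{\varrho^3,\varrho^2,p(u)\varrho,|u(u+1)|_v\}\le\lambda .
\]
Let $\mathcal W(\lambda)$ be the volume of $\{u:|u(u+1)|_v\le\lambda\}$. Taking $(u+1/2)^2$ as a new variable, we find that $\mathcal W(\lambda)$ equals
\begin{equation}\label{eq:W}
2(\tfrac14+\lambda)^{1/2}-2(\tfrac14-\lambda)_+^{1/2}\qquad\text{or}\qquad\int_0^\pi(\lambda-\tfrac1{16}\sin^2\theta)_+^{1/2}\dd\theta
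\end{equation}
for real or complex $v$, respectively. Put $c_v:=2$ or $c_v:=\pi$ accordingly. We have $\mathcal V\le\lambda^{1/3}\mathcal W$, with equality for large $\lambda$. Hence $\mathcal V=c_v\lambda^{5/6}+O(\lambda^{-1/6})$ as $\lambda\to\infty$. Also $\mathcal V\ll\lambda\mathcal W\ll\lambda^2$ as $\lambda\to0$. This gives the continuation, and
\[
A_v(s)=s\int_0^\infty\big(\mathcal V(\lambda)-c_v\lambda^{5/6}\big)\lambda^{-s-1}\dd\lambda\qquad(0<\sigma<5/6).
\]
Let $s=9/11$. For complex $v$, the integrand is negative by \eqref{eq:W}. For real $v$, the difference $\mathcal V-2\lambda^{5/6}$ is at most $-\lambda^{5/6}$ for $\lambda\le1/100$, and at most $\lambda^{-1/6}/4$ for all $\lambda$. So the integral is at most $100^{-1/66}(-66+25\cdot66/65)<0$. This proves (i).

By \cite[Th\'eor\`eme 1]{CLR}, the finite volumes in a semialgebraic family are given by a polynomial in globally subanalytic functions and their logarithms. Hence $\mathcal V$ is analytic outside finitely many points $\lambda_i$. On either side of $\lambda_i$, it is a polynomial in $\log|\lambda-\lambda_i|$ whose coefficients are convergent Puiseux series, and the analogous statement holds at $0$ and $\infty$.

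We apply a smooth partition of unity. The parts away from the $\lambda_i$ contribute $O_A(\tau^{-A})$ for all $A$, by partial integration. Near $\lambda_i$, we expand in the variable $|\log(\lambda/\lambda_i)|$ and integrate termwise, as usual for Fourier integrals with algebraic and logarithmic endpoint singularities \cite{Wong}. This gives an asymptotic expansion of $A_v(s)$ in terms $s^{-a}(\log s)^m\mathcal E_{a,m}(s)$ with exponential polynomials $\mathcal E_{a,m}$.

By \eqref{eq:Mtau} on $\sigma=1$, no term has $a<d_v/2$. Suppose that no term has $a=d_v/2$ either. By Mellin inversion, $\mathcal V$ is then locally H\"older continuous of some exponent greater than $1/2$ if $v$ is real, and $C^1$ if $v$ is complex. Near $\lambda=|1/4|_v$, however, the increments of $\mathcal V$ are $\gg$ those of $\mathcal W$. By \eqref{eq:W}, $\mathcal W$ has a square root singularity, respectively an unbounded derivative, at this point. This contradiction proves (ii).

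As $T\to\infty$, the functions $T^{d_v/2}(\log T)^{-m}A_v(s+iT)$ form a normal family whose limits are nonzero exponential polynomials. Hurwitz's theorem gives (iii).
\end{proof}

\section{A fourth moment}\label{sec:moment}

Let $\XX$ be the group of unitary characters of $\AAA_K^\times/K^\times$ that are trivial on $\prod_v\{|t_v|_v=1\}$, with a fixed Haar measure. For $\chi\in\XX$ and $v\mid\infty$, we write $\chi_v=|\cdot|_v^{iy_v(\chi)}$. Then $\XX=\XX_0\times\{|\cdot|^{iy}:y\in\RR\}$, where the discrete subgroup $\XX_0$ is defined by $\sum_vd_vy_v=0$. The set of $\chi$ with $(y_v(\chi))_v$ in a given unit cube has measure $O(1)$.

\begin{lemma}\label{lem:moment}
For $v\mid\infty$, let $T_v\ge1$ and $|y_v^0|\le10T_v$, and put $C:=\prod_vT_v^{d_v}$. Let $\mathcal B$ be the set of $\chi\in\XX$ with $|y_v(\chi)-y_v^0|\le T_v^{d_v-1}$ for all $v\mid\infty$, other than the $|\cdot|^{iy}$ with $|y|<1$. For $a\ge1/4$,
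\[
\Big(\int_{\mathcal B}|L(a,\chi)|^4\dd\chi\Big)^{1/4}\ll C^{\max\{(1-a)/2,\,1/8\}+\epsilon}.
\]
\end{lemma}

\begin{proof}
Let $T_v':=T_v^{d_v-1}$ and $T':=\prod_vT'_v\le C^{1/2}$. As $\mathcal B$ has measure $\ll T'$, we may assume that $a\le2$. We begin with a large sieve inequality; compare \cite{Duke}, which treats the full family of Hecke characters.

Choose $f\in C_c^\infty(\RR)$ with $\widehat f\ge\mathbf 1_{[-1,1]}$. For ideals $\mf,\nf$, Poisson summation over $K^\times$ bounds
\[
\int_\XX\chi(\mf)\overline{\chi(\nf)}\prod_{v\mid\infty}\widehat f\Big(\frac{y_v(\chi)-y_v^0}{T'_v}\Big)\dd\chi
\]
by $O(T')$ times the number of $\lambda\in K^\times$ with $\mf=\lambda\nf$ and $\log|\lambda|_v\ll1/T'_v$ for all $v\mid\infty$. Fix $\nf$ with $\N\nf\le M$ and sum over integral $\mf$. Then we have to count points of $\nf^{-1}$ in a product of intervals and annuli. We cover the annulus at a complex place by $O(1/\varrho_v)$ discs of radius $\varrho_v\in[1/T'_v,1]$. With $\varrho:=\prod\varrho_v$, the count is $\ll\varrho^{-1}(1+M\varrho^2)$ by \eqref{eq:box}. Choosing $\varrho=\max\{M^{-1/2},1/T'\}$, we obtain
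\[
\int_{\mathcal B}\Big|\sum_{\N\nf\le M}c_\nf\chi(\nf)\Big|^2\dd\chi\ll(C^{1/2}M^{1/2}+M)\sum_\nf|c_\nf|^2.
\]
We apply this to the square of a sum with bounded coefficients. In $L^4(\mathcal B)$, it gives
\begin{equation}\label{eq:block}
\Big\|\sum_{N\le\N\nf<2N}c_\nf\chi(\nf)\Big\|_4\ll N^\epsilon(C^{1/8}N^{3/4}+N).
\end{equation}

Let $\Lambda(u,\chi)=\mathcal G(u,\chi)L(u,\chi)$ be the completed $L$-function, with root number $\varepsilon_\chi$. By the functional equation, $\Lambda(a,\chi)$ equals
\[
\frac1{2\pi i}\int_{\Re u=4}\Big(\Lambda(u,\chi)\frac{e^{(u-a)^2}}{u-a}+\varepsilon_\chi\Lambda(u,\overline\chi)\frac{e^{(u-1+a)^2}}{u-1+a}\Big)\dd u,
\]
up to polar terms for $\chi=|\cdot|^{iy}$. On $\mathcal B$, these contribute $O(1)$ to $L(a,\chi)$. We split both Dirichlet series into dyadic blocks and move the contour for each block to $\Re u=a+c$, with $c>\max\{0,1-2a\}$. There, Stirling's formula gives $\mathcal G(u,\chi^{\pm1})/\mathcal G(a,\chi)\ll C^{c/2}e^{O(|\Im u|)}$. By \eqref{eq:block}, the block of length $N$ has norm
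\[
\ll N^{-a+\epsilon}(C^{1/2}/N)^c(C^{1/8}N^{3/4}+N).
\]
The lemma follows on taking $c=\max\{3/4-a,0\}+\epsilon$ for $N\le C^{1/2}$, and $c=2$ for $N>C^{1/2}$.
\end{proof}

\section{The zero frequency}\label{sec:zero}

Let $n_i$ be the coefficient of $z$ in $e_i$. For $\chi\in\XX_0$, let $\Pi(s,z,\chi)$ be the product of \eqref{eq:Pi} over all $v\nmid\infty$, with $X_i$ replaced by $\chi(\pf_v)^{n_i}X_i$. It converges absolutely if all $\Re e_i>0$ and $\Re(e_i+e_l)>1$ for all distinct nonadjacent $i,l$. Put
\[
\mathcal F(s,z,\chi):=\Pi(s,z,\chi)\prod_{i=1}^7L(e_i,\chi^{n_i})\prod_{v\mid\infty}M_v(s,z+iy_v(\chi)).
\]

Let $2<\sigma<3$. The function $|t|^{1/4}\prod_vF_v(t_v,0;s)$ is continuous and integrable on $\AAA_K^\times$. Bounded translations change its majorant $|t|^{1/4}\prod_vF_v(t_v,0;\sigma)$ by a bounded factor, so its periodization is continuous. Its Fourier transform is integrable on $\XX$ by \eqref{eq:Mdecay}. Poisson summation therefore gives a constant $\kappa>0$ with
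\begin{equation}\label{eq:Z0}
Z_0(s)=\frac\kappa{2\pi i}\sum_{\chi\in\XX_0}\int_{\Re z=1/4}\mathcal F(s,z,\chi)\dd z .
\end{equation}
The poles $e_1=1$, $e_4=1$ and $e_6=1$ of $\mathcal F(s,z,1)$ will produce the terms
\[
R_1(s):=-\kappa\Res_{z=s-1}\mathcal F,\qquad R_4(s):=\kappa\Res_{z=2-2s}\mathcal F,\qquad R_6(s):=-\kappa\Res_{z=2s-2}\mathcal F.
\]

\subsection{The residues}
On the three polar lines, $(e_1,\dots,e_7)$ is given by
\begin{equation}\label{eq:table}
\begin{aligned}
z&=s-1:&&(1,\ 1,\ 2s-1,\ 3s-2,\ 4s-3,\ s,\ 2s-1),\\
z&=2-2s:&&(3s-2,\ 3s-2,\ 2s-1,\ 1,\ 3-2s,\ 4s-3,\ 2-s),\\
z&=2s-2:&&(2-s,\ 2-s,\ 2s-1,\ 4s-3,\ 6s-5,\ 1,\ 3s-2).
\end{aligned}
\end{equation}
For $1\le\sigma\le9/8$, all entries have real part at least $3/4$, so the nonconstant monomials in \eqref{eq:Pi} are $O(q_v^{-3/2})$.

\begin{lemma}\label{lem:R14}
Let $3/4<\sigma<9/8$. Near $z=s-1$ and near $z=2-2s$, the function $\Pi(s,z,1)$ is an absolutely convergent Euler product divided by
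\[
\zeta_K(e_3+e_5)\zeta_K(e_4+e_7)\zeta_K(e_5+e_6)\quad\text{and}\quad\zeta_K(e_1+e_2)\zeta_K(e_1+e_3)^2,
\]
respectively. Hence $R_1$ and $R_4$ are meromorphic in this strip, with poles only at $s=1$ and at zeros of $\zeta_K(6s-4)\zeta_K(5s-3)$.
\end{lemma}

\begin{proof}
At $s=3/4$, the first two rows of \eqref{eq:table} are $\frac14(4,4,2,1,0,3,2)$ and $\frac14(1,1,2,4,6,0,5)$. The only nonconstant monomials in \eqref{eq:Pi} that exceed $q_v^{-1}$ are $X_3X_5$, $X_4X_7$, $X_5X_6$ in the first case, and $X_1X_2$, $X_1X_3$, $X_2X_3$ in the second. They have coefficient $-1$ and size at most $q_v^{-1/2}$. As all exponents are linear in $\sigma$, removing the corresponding zeta factors leaves an absolutely convergent product in the open strip. The archimedean factors are holomorphic, since all $\Re e_i>0$.
\end{proof}

Write $\Pi(s):=\Pi(s,2s-2,1)$. For a constant $\kappa'>0$, we have
\begin{equation}\label{eq:R6}
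R_6(s)=\kappa'\,\Pi(s)\,\zeta_K(2-s)^2\zeta_K(2s-1)\zeta_K(3s-2)\zeta_K(4s-3)\zeta_K(6s-5)\prod_{v\mid\infty}A_v(s).
\end{equation}
We call $s$ a \emph{local zero at $v$} if $\Pi_v(s,2s-2)=0$. This function is a Laurent polynomial in $q_v^s$ of bounded degree with rational coefficients, and it is positive at $s=1$. So the local zeros at $v$ form $O(1)$ vertical arithmetic progressions, and $q_v^s$ is algebraic at each of them.

\begin{lemma}\label{lem:R6}
The product $\Pi(s)$ converges absolutely for $7/8<\sigma\le9/8$ and extends meromorphically to $3/4<\sigma\le9/8$. More precisely, let $\omega:=s-3/4$.
\begin{enumerate}
\item[(i)] There are integers $n(a,k)$, for $a\ge2$ and $k\ge0$, with $n(a,0)=\mathbf 1_{a=2}$ and $n(a,1)=(-1)^a$, such that for every $M\ge3$ and $1/(4M)<\Re\omega\le1/4$,
\[
\Pi(s)=G_M(s)\prod_{2\le a<M}\ \prod_{0\le k\le3}\zeta_K\big(k/4+(4a-k)\omega\big)^{-n(a,k)}.
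\]
\item[(ii)] For $4/5<\sigma\le1$,
\[
\Pi(s)=G(s)\frac{\zeta_K(11s-8)}{\zeta_K(8s-6)\zeta_K(7s-5)\zeta_K(6s-4)^2}.
\]
\end{enumerate}
Here $G_M$ and $G$ are Euler products that converge absolutely and uniformly in closed substrips, and that vanish only at local zeros. Moreover, $G(9/11)\ne0$.
\end{lemma}

\begin{proof}
Put $V:=q_v^{3-4s}$ and $Y:=q_v^{s-1}$. Then $q_v^{-1}=VY^4$ and
\[
(X_1,\dots,X_7)=V\cdot(Y^5,Y^5,Y^2,1,Y^{-2},Y^4,Y).
\]
By \eqref{eq:Pi}, we have $\Pi_v\in1+V^2\ZZ[V,Y]$. The terms of degree at most $2$ in $Y$ come from the disconnected sets $\{3,5\}$, $\{4,7\}$, $\{3,5,7\}$, $\{5,6\}$, $\{4,5,6\}$, and from $\{5\}$, $\{4,5\}$ with the factor $q_v^{-1}$. Thus
\[
\Pi_v\equiv1-V^2-(V^2-V^3)(Y+2Y^2)\pmod{Y^3}.
\]
Define the integers $n(a,k)$ by the formal identity $\Pi_v=\prod_{a\ge2,k\ge0}(1-V^aY^k)^{n(a,k)}$. Modulo $Y^2$, we have $\Pi_v\equiv(1-V^2)(1-YV^2/(1+V))$, which gives $n(a,0)$ and $n(a,1)$. The coefficient of $V^2Y^2$ gives $n(2,2)=2$.

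We have $V^aY^k=q_v^{-k/4-(4a-k)\omega}$. In the range of (i), removing the listed factors leaves Euler factors $1+O(|V|^M+|V|^2|Y|^4)$, whose product converges absolutely. The exponent $k/4+(4a-k)\Re\omega$ equals $a$ at $\sigma=1$, $(4a+k)/8$ at $\sigma=7/8$, and $(a+k)/5$ at $\sigma=4/5$. So nothing has to be removed for $\sigma>7/8$. For $\sigma>4/5$, it is enough to remove the factors with $a+k\le4$, which gives (ii).

At $s=9/11$, the $X_i$ are the powers of $\xi:=q_v^{-1/11}$ with exponents $13$, $13$, $7$, $3$, $-1$, $11$, $5$. We have $\tilde c(J)=0$ if $J$ omits only the vertex $5$, and $\tilde c(J)=-1$ if $J$ is the whole tree. Hence $\Pi_v$ is a monic polynomial of degree $62$ in $\xi$ with integer coefficients. It does not vanish, because $\xi$ is not an algebraic integer.
\end{proof}

\subsection{The contour shift}

\begin{prop}\label{prop:decomposition}
In the strip $3/4<\sigma<9/8$, we have
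\[
Z=R_1+R_4+R_6+Z^*,
\]
where $Z^*$ is holomorphic apart from a pole at $s=1$ and has polynomial growth in closed substrips. For fixed $\sigma\in(3/4,5/6)$,
\begin{equation}\label{eq:Zstar}
Z^*(s)\ll\tau^d\big(1+|\zeta_K(2s-1)|\big).
\end{equation}
If $K=\QQ$, then $\tau^d$ may be replaced by $\tau^{3/4}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:Z1}, it is enough to consider \eqref{eq:Z0}. Let $3/4<\sigma_0\le\sigma<3$. On $\Re z=1/4$, the real parts of $e_1,\dots,e_7$ exceed
\begin{equation}\label{eq:realparts}
\tfrac12,\ \tfrac12,\ \tfrac12,\ \tfrac34,\ 1,\ \tfrac14,\ 1
\end{equation}
by at least $\sigma_0-3/4$. Thus $\Pi(s,z,\chi)$ and the $L$-functions with $i=5,7$ are bounded. The one with $i=3$ is $\zeta_K(2s-1)$, which we take out of the integral. Let $\mathcal L$ be the product of the other four.

We identify $(\chi,\Im z)$ with an element of $\XX$, whose parameters are $y_v=y_v(\chi)+\Im z$. First, we leave out the segments where $\chi=1$ and $\Im z$ is within distance $2$ of $\Im s$ or $\pm2\Im s$. They can be kept fixed while $s$ varies in a small disc. We cover the rest by the following boxes.
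\begin{itemize}
\item At a real place, $|y_v-n_v|\le1$ for some $n_v\in\ZZ$, and $T_v:=\tau+|n_v|$.
\item At a complex place, $|y_v|\le T_v:=2^{n_v+2}\tau$ for some $n_v\ge0$, with $|y_v|>T_v/2$ unless $n_v=0$.
\end{itemize}
Apply H\"older's inequality, and then Lemma \ref{lem:moment} to the translates of the box by $|\cdot|^{ij\Im s}$, $|j|\le2$. By \eqref{eq:realparts} and $\frac14+\frac14+\frac18+\frac38=1$, the integral of $|\mathcal L|$ over the box is $\ll\prod_vT_v^{d_v(1-\eta)}$, for some small $\eta>0$ depending on $\sigma_0$. By \eqref{eq:Mdecay},
\[
\sum_{n_v}T_v^{d_v(1-\eta)}\sup|M_v|\ll\tau^{d_v}.
\]
Indeed, the sum is $\ll\tau^{1-\eta}\log\tau$ at a real place, and $\sup|M_v|\ll4^{-n_v}$ at a complex place. So this part of \eqref{eq:Z0} is $\zeta_K(2s-1)$ times a holomorphic function of size $O(\tau^d)$.

On the remaining segments, the convexity bound gives the same estimate as long as $z$ stays away from the poles $s-1$, $2s-2$ and $2-2s$. As $\sigma$ decreases, the first two cross the line $\Re z=1/4$ from right to left, at $\sigma=5/4$ and $\sigma=9/8$. The third crosses from left to right at $\sigma=7/8$. They cross one at a time, so a small fixed indentation of the segments continues the integral past each of these abscissae, with polynomial bounds. Straightening the contour again adds $R_1$, $R_6$ and $R_4$, respectively.

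Hence $Z^*-Z_1$ is given by the right-hand side of \eqref{eq:Z0} for $\sigma<7/8$, and by that expression minus $R_4$ for $\sigma>7/8$. By Lemma \ref{lem:R14}, $R_4$ has polynomial growth and no pole other than $s=1$ in $\sigma>5/6$. This proves the general assertions.

If $K=\QQ$, then \eqref{eq:weyl}, convexity and the functional equation show that $\mathcal L\ll(\tau+|\Im z|)^{3/4-\eta}$, because $\frac16+\frac16+\frac1{12}+\frac13=\frac34$. Integration against \eqref{eq:Mdecay} gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeta}, \textup{(i)}]
The continuation follows from Proposition \ref{prop:decomposition} and Lemmas \ref{lem:A}, \ref{lem:R14} and \ref{lem:R6}. The pole at $s=1$ has order $6$ by \eqref{eq:FP}.

For $\sigma>(6+\Theta_K)/8$, none of the denominators in Lemma \ref{lem:R14} and Lemma \ref{lem:R6}(ii) vanishes. Apart from $s=1$, this leaves $s=5/6$ and $s=9/11$, if they lie in that half-plane. At $5/6$, the product of the $A_v$ has a pole of order $r_1+r_2$, but $\zeta_K(6s-5)\zeta_K(6s-4)^{-2}$ has a zero of order $r_1+r_2+1$. At $9/11$, only $\zeta_K(11s-8)$ has a pole. If $\Theta_K=1/2$, none of the other factors of $R_6$ vanishes there, by Lemmas \ref{lem:A} and \ref{lem:R6}.
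\end{proof}

\section{Poles and the natural boundary}\label{sec:poles}

By an \emph{ordinate}, we mean a positive number that is the imaginary part of a zero of $\zeta_K$. Ordinates are counted without multiplicity. By the symmetry $\rho\mapsto1-\overline\rho$, each of them belongs to a zero with $\Re\rho\ge1/2$. For $K=\QQ$, the next lemma is due to Littlewood; see \cite[Chapter IX]{Tit}.

\begin{lemma}\label{lem:gaps}
The gaps between consecutive ordinates tend to $0$.
\end{lemma}

\begin{proof}
Otherwise, for some $\eta>0$ and arbitrarily large $T$, the function $f_T(z):=\log|\zeta_K(z+iT)|/\log T$ is harmonic on $|\Re z|<3$, $|\Im z|<\eta$. These functions are uniformly bounded above and tend to $0$ for $\Re z>1$. By Harnack's principle, a subsequence converges to a harmonic function, which must vanish identically. But $f_T(-1)\to3d/2$ by the functional equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeta}, \textup{(ii)}]
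Suppose that there are only finitely many such poles. For a zero $\rho$ of $\zeta_K$ with $\Re\rho\ge1/2$ and $\Im\rho>0$, put $s_\rho:=(6+\rho)/8$. Call $\rho$ \emph{exceptional} if $s_\rho$ is a pole of $Z$ or a zero of $G\prod_vA_v$. Only finitely many Euler factors of $G$ vanish somewhere in $13/16\le\sigma\le7/8$. Together with Lemma \ref{lem:A}(iii), this shows that there are $O(T)$ exceptional zeros up to height $T$.

Let $\rho$ be nonexceptional. Either $R_1+R_4$ has a pole at $s_\rho$, in which case $\zeta_K(6s_\rho-4)=0$, or $R_6$ is regular at $s_\rho$. In the second case, one of the zeta factors in the numerator of \eqref{eq:R6} or of Lemma \ref{lem:R6}(ii) vanishes. In both cases, one of
\[
\frac12+\frac\rho4,\quad\frac14+\frac{3\rho}8,\quad\frac\rho2,\quad-\frac12+\frac{3\rho}4,\quad\frac12+\frac{3\rho}4,\quad\frac14+\frac{11\rho}8
\]
is a nontrivial zero. We choose one, reflect it in the critical line if it lies to the left of it, and call the result the successor of $\rho$.

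Passing to the successor multiplies the ordinate by $\frac14$, $\frac38$, $\frac12$, $\frac34$ or $\frac{11}8$. The factor $\frac{11}8$ requires $\Re\rho<6/11$ and leads to a zero $\rho'$ with $\Re\rho'\ge15/16$. The next factor is then at most $\frac12$, unless the next zero comes from $-\frac12+\frac34\rho'$. In that case the successor has real part greater than $3/4$, so the factor after it is at most $\frac34$. As $\frac{11}8\cdot\frac12<1$ and $\frac{11}8(\frac34)^2<1$, there are absolute constants $C$ and $\lambda<1$ such that $n$ steps multiply the ordinate by at most $C\lambda^n$.

The ordinates are bounded away from $0$. So a chain of successors that starts at an ordinate $\gamma\le T$ ends at an exceptional zero. If this zero has ordinate $\gamma_0$, then $\gamma_0\le CT$ and the chain has length $\ll1+\log(CT/\gamma_0)$. The ratio $\gamma/\gamma_0$ depends only on how often each of the five factors occurs. Hence the number of ordinates up to $T$ is
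\[
\ll\sum_{\gamma_0\le CT}\big(1+\log(CT/\gamma_0)\big)^5\ll T,
\]
where the sum runs over the exceptional zeros. This contradicts Lemma \ref{lem:gaps}.
\end{proof}

We recall the six exponentials theorem \cite[Chapter II, \S1]{Lang}. If $x_1,x_2\in\CC$ are linearly independent over $\QQ$, and so are $y_1,y_2,y_3\in\CC$, then one of the numbers $e^{x_iy_j}$ is transcendental. In particular, if $\rho\notin\RR$, then $p^\rho$ is algebraic for at most two primes $p$.

\begin{proof}[Proof of Theorem \ref{thm:zeta}, \textup{(iii)}]
Suppose that the assertion is false. Since $Z(\overline s)=\overline{Z(s)}$, there is a rectangle
\[
\mathcal R:\quad0<\Re\omega<\eta,\quad t_1<\Im\omega<t_2,\qquad\text{with }0<t_1<t_2<2t_1,
\]
in which $Z(3/4+\omega)$ has no poles. The function $\zeta_K(6s-4)\zeta_K(5s-3)$ and the factors of \eqref{eq:R6} other than $\Pi$ are meromorphic across $\sigma=3/4$. After decreasing $\eta$, they have no zeros in $\mathcal R$. By Proposition \ref{prop:decomposition} and Lemma \ref{lem:R14}, $\Pi$ then has no poles in $\mathcal R$.

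Let $T$ be a large ordinate. Let $\mathcal O_T$ be the set of ordinates of those zeros $\rho$ that satisfy
\begin{equation}\label{eq:cone}
0<\Im\rho\le4T(\Re\rho-1/4).
\end{equation}
Then $T\in\mathcal O_T\subseteq(0,3T)$, so $|\mathcal O_T|\ll T\log T$.

\emph{Claim.} Let $\gamma\in\mathcal O_T$ with $\gamma\ge T^{3/4}$. For all but $O(1)$ primes $b\equiv7\pmod8$ in $(\gamma/t_2,\gamma/t_1)$, there is an integer $b'\ge2$ with $b'\not\equiv7\pmod8$ and $\gamma b'/b\in\mathcal O_T$.

To prove this, let $\rho$ be a zero of ordinate $\gamma$ that satisfies \eqref{eq:cone}. The points $\omega_b:=(\rho-1/4)/b$ lie in $\mathcal R$. If $3/4+\omega_b$ is a local zero at a place above $p$, then $p^\rho$ is algebraic. This happens for at most $2d$ places. The $\omega_b$ have distinct real parts, so each of these places excludes $O(1)$ values of $b$.

For every other $b$, write $b=4a-1$ with $a$ even, and apply Lemma \ref{lem:R6}(i) with $M$ large. The factor indexed by $(a,1)$ has a pole at $\omega_b$, and $G_M$ does not vanish there. Hence there is a pair $(a',k)$ with $n(a',k)<0$ such that $\rho':=k/4+b'\omega_b$ is a zero of $\zeta_K$, where $b':=4a'-k$. Necessarily $k\in\{2,3\}$, or $k=1$ and $a'$ is odd, so $b'\not\equiv7\pmod8$. Since $k\ge1$, the zero $\rho'$ also satisfies \eqref{eq:cone}. This proves the claim.

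We apply the claim twice. Let $\gamma_0:=\max\mathcal O_T$. By the prime number theorem for progressions, there are $\gg T/\log T$ primes $b\equiv7\pmod8$ in $(\gamma_0/t_2,\gamma_0/t_1)$ for which $\gamma_0b'/b\in\mathcal O_T$ for some integer $b'$ with $2\le b'<b$. For each of them, let $b'$ now denote the largest such integer, and put $\gamma_b:=\gamma_0b'/b$. The ordinates $\gamma_b$ are distinct. After discarding $O(T^{3/4}\log T)$ primes $b$, we may thus assume that $\gamma_b\ge T^{3/4}$.

For each remaining $b$, the claim gives $\gg T^{3/4}/\log T$ primes $c\equiv7\pmod8$ with $c<\gamma_b/t_1$ and $c\nmid bb'$, and integers $c'\not\equiv7\pmod8$, such that
\[
\gamma_b\frac{c'}c=\gamma_0\frac{b'c'}{bc}\in\mathcal O_T .
\]
Suppose that $c'=mc$ for an integer $m$. Then $m\ge2$ and $mb'\le b$. As $b$ is prime, $mb'<b$, contrary to the choice of $b'$. Suppose next that $b\mid c'$. Then $c'\ge2b$, so $\gamma_bc'/c>2bt_1>2\gamma_0t_1/t_2>\gamma_0$, which is impossible as well.

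Hence the fraction $b'c'/(bc)$ is reduced, and it determines the set $\{b,c\}$. It follows that $|\mathcal O_T|\gg T^{7/4}(\log T)^{-2}$, a contradiction.
\end{proof}

\section{The asymptotic formulas}\label{sec:counting}

Write $R:=R_1+R_4+R_6$. For $\sigma\ge(6+\Theta_K)/8+\epsilon$ and large $\tau$, the denominators in Lemma \ref{lem:R14} and Lemma \ref{lem:R6}(ii) are $\tau^{o(1)}$ by \eqref{eq:lindelof}. The product of the archimedean factors is $\ll\tau^{-d/2+\epsilon}$. This follows from \eqref{eq:Mtau} for $R_1$, from \eqref{eq:Mdecay} for $R_4$, and from Lemma \ref{lem:A} for $R_6$. In the case of $R_1$, we estimate the residue by an integral over a circle of small fixed radius. In particular, $R$ and $Z$ have polynomial growth. For $\sigma>9/11$, each $R_i$ is bounded by $\tau^{-d/2+\epsilon}$ times the values of $\zeta_K$ at, or near, the nonconstant entries of its row in \eqref{eq:table}.

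\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The sum equals $(2\pi i)^{-1}\int_{\sigma=2}\Gamma(s)Z(s)B^s\dd s$. We move the contour to $\sigma=(6+\Theta_K)/8+\epsilon$ and use Theorem \ref{thm:zeta}(i). If $9/11$ lies to the left of this line, the secondary term is absorbed by the remainder. The degree and the leading coefficient of $P^*$ follow from \eqref{eq:FP}.

The integral $\int_1^\infty E^*(B)B^{-s-1}\dd B$ differs from $\Gamma(s)Z(s)$ by a function that is holomorphic outside $\{1,9/11\}$. If $E^*(B)=o(B^{13/16})$, the integral is holomorphic for $\sigma>13/16$ and is $o((\sigma-13/16)^{-1})$ as $\sigma\to13/16$. This contradicts Theorem \ref{thm:zeta}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Define $P$ by $BP(\log B)=\Res_{s=1}Z(s)B^s/s$. Its degree and leading coefficient are again given by \eqref{eq:FP}. The $\Omega$-estimate follows as before, with $1/s$ in place of $\Gamma(s)$.

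Let $f\ge0$ be smooth, supported in $[0,1]$ and of integral $1$. Its transform $\widetilde f(z):=\int f(u)e^{uz}\dd u$ decays rapidly in vertical strips. For $T\ge1$, the number $N_{U,H}(B)$ lies between the two quantities
\[
\int_0^1N_{U,H}(Be^{\pm u/T})f(u)\dd u=\frac1{2\pi i}\int_{\sigma=17/16}Z(s)\widetilde f(\pm s/T)B^s\frac{\dd s}s .
\]
We insert $Z=Z^*+R$. For $Z^*$ we move the contour to $\sigma=3/4+\epsilon$, and for $R$ to a line $\sigma=\sigma_1$ with $\max\{9/11,(6+\Theta_K)/8\}<\sigma_1<1$. Denoting the new integrals by $I_1^\pm$ and $I_2^\pm$, we obtain
\begin{equation}\label{eq:sandwich}
E(B)\ll B^{1+\epsilon}/T+\sum_\pm\big(|I_1^\pm(B)|+|I_2^\pm(B)|\big).
\end{equation}

Let $d\ge2$ and $\sigma_1:=7/8+\epsilon$. By \eqref{eq:weyl} and \eqref{eq:Zstar}, we have $Z^*\ll\tau^{7d/6+\epsilon}$. By \eqref{eq:weyl}, convexity and the functional equation, $\zeta_K$ grows with exponent at most $d(1-a)/3$ at real part $a\in[1/2,1]$, and at most $d/3$ at real part $1/4$. The zeta factors of $R_6$ thus have total exponent at most $d(\frac1{12}+\frac18+\frac16+\frac13)=17d/24$, and those of $R_1$ and $R_4$ at most $d/2$. So $R\ll\tau^{5d/24+\epsilon}$, and
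\[
E(B)\ll(BT)^\epsilon\big(B/T+B^{3/4}T^{7d/6}+B^{7/8}T^{5d/24}\big).
\]
For $T=B^{3/(14d+12)}$, the first two terms are equal and the third is smaller.

Let $K=\QQ$ and $\sigma_1:=\max\{6/7,(6+\Theta_\QQ)/8\}+\epsilon$. The fourth moment of $\zeta$ \cite[Chapter VII]{Tit} and the functional equation give
\begin{equation}\label{eq:fourth}
\Big(\frac1Y\int_Y^{2Y}|\zeta(a+it)|^4\dd t\Big)^{1/4}\ll Y^{\max\{0,1/2-a\}+\epsilon}.
\end{equation}
With Proposition \ref{prop:decomposition}, this shows that $I_1^\pm\ll(BT)^{3/4+\epsilon}$. In $R_1$, we estimate the factor $\zeta(e_6)$ by the convexity bound. Each $R_i$ then has four more factors of real part less than $1$, to which we apply H\"older's inequality and \eqref{eq:fourth}. On average, the zeta factors of $R_1$, $R_4$ and $R_6$ have total exponent at most $1/7$, $1/14$ and $3/7$, respectively. These are all less than $1/2$, so $I_2^\pm\ll B^{\sigma_1}$. We conclude by taking $T=B^{1/7}$.
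\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meansquare}]
Put $E'(B):=E(B)-\frac{11}9c'B^{9/11}$. For $\sigma>\vartheta_K$, the function $\int_1^\infty E'(B)B^{-s-1}\dd B$ is holomorphic, and it is square integrable on vertical lines by Plancherel's theorem. It differs from $Z(s)/s$ by a rational function that vanishes at infinity. Theorem \ref{thm:zeta}(ii) therefore shows that $\vartheta_K\ge13/16$.

As $\Theta_K=1/2$, it follows from \eqref{eq:lindelof} that $|\zeta_K(s)|=\tau^{d\max\{0,1/2-\sigma\}+o(1)}$ for fixed $\sigma\ne1/2$. Fix $\sigma\in(13/16,5/6)$, and let $\Im s\to+\infty$. By \eqref{eq:table}, the zeta factors of $R_1$ and $R_4$ have total exponents $d(6-7\sigma)$ and $d(17/2-10\sigma)$. Both are less than $d/2$, so $R_1+R_4\ll1$. By \eqref{eq:R6} and Lemma \ref{lem:A}(ii),
\begin{equation}\label{eq:R6size}
|R_6(s)|=\tau^{d(11-13\sigma)+o(1)}|G(s)|\prod_{v\mid\infty}|\mathcal E_v(s)+o(1)|.
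\end{equation}

Let $K=\QQ$. We repeat the derivation of \eqref{eq:sandwich} with $\sigma_1=13/16+\epsilon<9/11$. The contour now crosses the pole at $9/11$, so the left-hand side becomes $E'(B)$. By \eqref{eq:R6size}, we have $R\ll\tau^{7/16}$ on the new line. Plancherel's theorem, Proposition \ref{prop:decomposition} and \eqref{eq:fourth} give
\[
\int_0^\infty\frac{|I_1^\pm(B)|^2}{B^{3/2+2\epsilon}}\frac{\dd B}B\ll T^{1/2+\epsilon},\qquad
\int_0^\infty\frac{|I_2^\pm(B)|^2}{B^{2\sigma_1}}\frac{\dd B}B\ll1 .
\]
With $T=X^{1/5}$, the root mean square of $E'$ on $[X,2X]$ is $\ll X^{4/5+\epsilon}+X^{13/16+\epsilon}$. Hence $\vartheta_\QQ=13/16$.

Finally, let $d\ge2$, and suppose that $\vartheta_K<43/52$. For a function $g$, let $\mu(g;\sigma)$ be the infimum of all $\mu$ with $\int_Y^{2Y}|g(\sigma+it)|^2\dd t\ll Y^{1+2\mu}$. Let $\vartheta_K<\sigma<43/52$. By the first paragraph, $\mu(Z;\sigma)\le1/2$.

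For all but finitely many such $\sigma$, the function $|G|$ is bounded below on the line $\Re s=\sigma$. Moreover, the nonzero exponential polynomial $\prod_v\mathcal E_v$ has positive mean square. So \eqref{eq:R6size} gives $\mu(R_6;\sigma)=d(11-13\sigma)>d/4\ge1/2$. As $R_1+R_4\ll1$, this forces
\[
\mu(Z^*;\sigma)=d(11-13\sigma)
\]
for these $\sigma$. Since $Z^*$ is holomorphic of polynomial growth, $\mu(Z^*;\sigma)$ is a convex function of $\sigma$; see \cite[\S7.8]{Tit}. It is therefore at least $d(11-13\sigma)$ for all smaller $\sigma>3/4$ as well. This lower bound tends to $5d/4$ as $\sigma\to3/4$, whereas \eqref{eq:Zstar} and \eqref{eq:lindelof} give $\mu(Z^*;\sigma)\le d$. This contradiction shows that $\vartheta_K\ge43/52$.
\end{proof}

\end{document}
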